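# A direct proof that the tangent functor is scalar extension by dual numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The central theorem of Bertram's *Differential Geometry over General Base Fields and Rings* says that the tangent bundle of a $C^{k+1}$ manifold over a topological ring $K$ is a $C^k$ manifold over the dual numbers $K[\varepsilon]$. We prove it from the definitions by one subtraction and one cancellation. The idea is to replace the nilpotent $\varepsilon$ by an ordinary scalar, which can be cancelled. The same substitution gives a short proof for every Weil algebra, in any dimension and characteristic, with the optimal loss of differentiability.

## 1. Setting and results

### Definitions

We use the calculus of Bertram, Glöckner and Neeb [BGN04], in the setting of [Be08]. A *base ring* $K$ is a commutative unital Hausdorff topological ring whose unit group is open and dense and has continuous inversion. Modules $V,W$ are Hausdorff topological modules, and $U\subset V$ is open. The set
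$$U^{[1]}=\{(x,v,t)\in U\times V\times K : x+tv\in U\}$$
is then open too.

A map $f:U\to W$ is $C^0$ if it is continuous. It is $C^{k+1}$ if it is continuous and there is a $C^k$ map $f^{[1]}:U^{[1]}\to W$, its *slope*, with
$$f(x+tv)-f(x)=t\,f^{[1]}(x,v,t). \tag{1}$$
Put $f^{[0]}=f$, $f^{[j+1]}=(f^{[1]})^{[j]}$ and $df(x)v=f^{[1]}(x,v,0)$.

Density of the units gives the following rule, which in particular makes the slope unique.

> **Cancellation.** Let $c$ be a continuous module-valued map on an open subset of $E\times K$, where $E$ is a module, possibly zero. If $t\,c(y,t)=0$ everywhere, then $c=0$.

Indeed, $c$ vanishes on the dense subset where $t$ is a unit.

Let $D=K\oplus\varepsilon K$, with $\varepsilon^2=0$ and the product topology. This is again a base ring, since $D^\times=K^\times+\varepsilon K$ and $(t+\varepsilon s)^{-1}=t^{-1}-\varepsilon st^{-2}$. The set $TU=U+\varepsilon V$ is open in the $D$-module $TV=V\otimes_K D$. The tangent map of a $C^1$ map $f$ is
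$$Tf(x+\varepsilon u)=f(x)+\varepsilon\,df(x)u .$$

Manifolds are defined by atlases and need not be Hausdorff. If $M$ has chart images $U_i$ and transition maps $\varphi_{ij}$, its tangent bundle $TM$ is, as usual, glued from the sets $TU_i$ along the maps $T\varphi_{ij}$.

### The theorem

**Theorem 1.** *Let $0\le k\le\infty$.*

**(a)** *If $f:U\to W$ is $C^{k+1}$ over $K$, then $Tf$ is $C^k$ over $D$, and*
$$(Tf)^{[j]}=T(f^{[j]})\qquad\text{for all finite } j\le k,$$
*where the slopes on the left are taken over $D$.*

**(b)** *If $M$ is a $C^{k+1}$ manifold over $K$ modelled on $V$, then $TM$ is canonically a $C^k$ manifold over $D$ modelled on $V\otimes_K D$. Tangent maps of $C^{k+1}$ maps between such manifolds are $C^k$ over $D$.*

**(c)** *In (a), if $k\ge1$, then $Tf$ is the only map $TU\to TW$ that extends $f$ and is $C^1$ over $D$.*

Parts (a) and (b) are Theorems 6.3 and 6.2 of [Be08], with the same hypotheses. The preface of that memoir presents the rest of the text as exploiting this result. Part (c) makes precise the closing assertion of Theorem 6.2, that $T$ is characterized as a scalar extension.

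### Previous proofs

I know of two earlier proofs, both due to Bertram.

1. **The functorial proof** [Be08, Theorem 6.3] writes (1) as a commutative diagram and applies $T$. It needs the chain rule, the compatibility of $T$ with products and diagonals, and the differentiability of the ring and module operations. One then computes the tangent maps of those operations and identifies them with the operations over $D$. This argument is reused in [Be13, Theorem 2.2].

2. **The deformation proof**, sketched in [Be08, §6.10], introduces the rings $K[X]/(X^2-tX)$ and a functor for each of them. It treats invertible $t$ first and then passes to $t=0$. These families are developed further in [Be13, BH22].

Section 6.10 of [Be08] also says that checking the definition over $K[\varepsilon]$ directly "leads to fairly long and involved calculations".

The theorem was extended to iterated tangent rings and their symmetric subrings in [Be08, Theorems 7.2 and 8.2], and to truncated polynomial rings in [Be13]. Bertram and Souvay [BS14, Theorem 1.2] extended it, for smooth manifolds, to all Weil algebras. Their construction passes through simplicial jets, the polynomiality and composition law of Taylor polynomials, and scalar extension of continuous polynomial maps.

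### What is new

The contribution is the proofs.

- Section 2 shows that the direct verification takes a few lines if one never divides by the dual scalar. The proof of (a) uses only (1) and cancellation. It uses no chain rule, product rule, linearity of $df(x)$, or auxiliary family of rings.
- Uniqueness follows from an annihilator argument that needs only one derivative over the extended ring. The uniqueness proofs in [Be08, Theorems 7.5 and 7.6] and [BS14, §2.4] use higher-order Taylor expansions.
- Section 3 constructs the scalar extension for every Weil algebra without the three stages used in [BS14]. This section is not needed for Theorem 1.

The ingredients have classical sources. Subtracting two instances of (1) is the usual device for proving Schwarz's lemma. At invertible parameters, identity (3) below is a rearrangement of the formula for $f^{[2]}$ in [Be13, §1.1]. The observation here is that, with denominators cleared, it already proves the theorem. In Section 3, representing points by germs follows Weil [We53], and Step 2 adapts the observation of Dubuc and Kock [DK84] that difference quotients make ideals into congruences.

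## 2. Proof of Theorem 1

### The computation

Let $f$ be $C^2$ and write $g=f^{[1]}$. Take
$$X=x+\varepsilon u,\qquad Y=v+\varepsilon w,\qquad \tau=t+\varepsilon s,$$
and put $p=(x,v,t)$ and $q=(u,w,s)$. The point $(X,Y,\tau)=p+\varepsilon q$ lies in $(TU)^{[1]}$ exactly when $p\in U^{[1]}$. Thus $(TU)^{[1]}=T(U^{[1]})$. We claim that on this set
$$Tf(X+\tau Y)-Tf(X)=\tau\,Tg(X,Y,\tau). \tag{2}$$

Replace $\varepsilon$ by a scalar $h\in K$. For $h$ near $0$, the point $p+hq$ lies in $U^{[1]}$, and (1) at this point reads
$$f\bigl(x+tv+hz(h)\bigr)-f(x+hu)=(t+hs)\,g(p+hq),$$
where $z(h)=u+tw+sv+hsw$. Subtract the same equation at $h=0$, and expand the differences using (1) for $f$ and for $g$:
$$h\Bigl(f^{[1]}(x+tv,z(h),h)-f^{[1]}(x,u,h)\Bigr)=h\Bigl(s\,g(p)+(t+hs)\,g^{[1]}(p,q,h)\Bigr). \tag{3}$$
Both brackets are continuous in $h$. Cancel $h$ and set $h=0$:
$$df(x+tv)(u+tw+sv)-df(x)u=s\,g(p)+t\,dg(p)q .$$
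Since $X+\tau Y=x+tv+\varepsilon(u+tw+sv)$, this is the $\varepsilon$-component of (2). The other component of (2) is (1). This proves the claim.

### Part (a)

It suffices to treat finite $k$. We use induction on $k$, for all maps at once.

For $k=0$, the map $Tf$ is continuous because $f$ and $f^{[1]}$ are. For $k\ge1$, the map $g=f^{[1]}$ is $C^k$, so $Tg$ is $C^{k-1}$ over $D$ by induction. Equation (2) now says precisely that $Tf$ is $C^k$ over $D$ with slope $Tg$. For $1\le j\le k$, induction also gives
$$(Tf)^{[j]}=(Tg)^{[j-1]}=T(g^{[j-1]})=T(f^{[j]}).$$

### Part (b)

The charts of $TM$ have images $TU_i$, which are open in $V\otimes_KD$. Their transition maps $T\varphi_{ij}$ are $C^k$ over $D$ by (a).

If $f:M\to M'$ has chart representatives $f_{ij}$, then $Tf$ has chart representatives $Tf_{ij}$, and (a) applies again. Taking $f$ to be the identity shows that compatible atlases of $M$ give compatible $D$-atlases of $TM$. Hence the structure is canonical.

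### Part (c)

The equation $t f^{[1]}(x,0,t)=0$ and cancellation give
$$f^{[1]}(x,0,0)=0, \tag{4}$$
so $Tf$ extends $f$.

Let $F$ be the difference of two extensions that are $C^1$ over $D$. Since $F$ vanishes on $U$,
$$F(x+\varepsilon u)=\varepsilon F^{[1]}(x,u,\varepsilon). \tag{5}$$
Hence $\varepsilon F=0$. Multiplying (1) for $F$ by $\varepsilon$ gives $\tau\,\varepsilon F^{[1]}(X,Y,\tau)=0$. Cancellation over $D$ gives $\varepsilon F^{[1]}=0$, and then (5) gives $F=0$. ∎

For polynomial maps this is the algebraic scalar extension. Indeed, let $f(x)=b(x,\dots,x)$ with $b$ continuous and multilinear. By cancellation, $df(x)u$ is the coefficient of $h$ in $b(x+hu,\dots,x+hu)$. Therefore $Tf(X)=b_D(X,\dots,X)$, where $b_D$ is the $D$-multilinear extension of $b$.

## 3. The same substitution for all Weil algebras

As in [BS14], a *Weil algebra* is a commutative unital $K$-algebra $A=K\oplus N$, where $N$ is a nilpotent ideal with a finite $K$-basis $e=(e_1,\dots,e_n)$. Fix $r\ge1$ with $N^{r+1}=0$. With the product topology, $A$ is a base ring: its units form $K^\times+N$, and inverses are given by a finite geometric series.

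Put
$$V_A=V\otimes_KA=V\oplus e_1V\oplus\dots\oplus e_nV,\qquad U_A=U+NV,$$
again with the product topology. Membership in $U_A$ depends only on the first component, so $(U_A)^{[1]}=(U^{[1]})_A$.

**Theorem 2.** *Every $C^r$ map $f:U\to W$ has a continuous extension $f_A:U_A\to W_A$ such that the following hold.*

**(a)** *The assignment $f\mapsto f_A$ respects identities, composition, products and restriction to open subsets. It satisfies $f_A(x+NV)\subset f(x)+NW$.*

**(b)** *If $f$ is $C^{r+k}$, then $f_A$ is $C^k$ over $A$, and $(f_A)^{[j]}=(f^{[j]})_A$ for all finite $j\le k$.*

**(c)** *A map from $U_A$ to any topological $A$-module that is $C^1$ over $A$ is determined by its restriction to $U$.*

*Consequently, there is a functor $M\mapsto M_A$ from $C^{r+k}$ manifolds over $K$ to $C^k$ manifolds over $A$, given in charts by $U\mapsto U_A$ and $f\mapsto f_A$.*

We replace $e_1,\dots,e_n$ by scalars $h_1,\dots,h_n$, apply $f$, and substitute back.

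### Notation for expansions

A *germ* means a germ at $h=0$ of a continuous map from a neighbourhood of $0$ in $K^n$ to a module. Write $o_m$ for any germ of the form
$$\sum_{|\alpha|=m}h^\alpha c_\alpha(h),\qquad c_\alpha\text{ continuous},\quad c_\alpha(0)=0.$$
Let $E_m(V)$ consist of the germs $P+o_m$, where $P\in V[h_1,\dots,h_n]$ has degree at most $m$.

Monomials of degree greater than $m$ are $o_m$. Hence $E_m(V)$ contains all polynomials, $E_m(V)\subset E_{m-1}(V)$, and expansions add and multiply as truncated polynomials. For $m\ge1$ we also have
$$\lambda\,(Q+o_{m-1})=\lambda Q+o_m\qquad\text{if }\lambda\in K[h]\text{ and }\lambda(0)=0. \tag{6}$$

The polynomial $P$ is determined by the germ. To see this, suppose $P=o_m$, and let $P_j$ be the homogeneous parts of $P$. Fix $a\in K^n$ and put $h=ta$. For $t$ near $0$,
$$\sum_{j\le m}t^jP_j(a)=t^mc(t),$$
with $c$ continuous and $c(0)=0$. Alternately setting $t=0$ and cancelling $t$ gives $P_j(a)=0$ for every $j$. Thus $P$ vanishes on $K^n$. The same procedure, applied to one variable at a time, shows that all its coefficients vanish.

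For $\gamma=P+o_r\in E_r(V)$ we can therefore define
$$[\gamma]=P(e)\in V_A .$$
Because $N^{r+1}=0$, we have $[P]=P(e)$ for polynomials of every degree. Moreover,
$$[\gamma+\delta]=[\gamma]+[\delta],\qquad [\lambda\gamma]=[\lambda][\gamma]\quad(\lambda\in E_r(K)),\qquad [\gamma]\in\gamma(0)+NV. \tag{7}$$
Brackets of tuples are computed componentwise. Each point $x+\sum e_iv_i$ of $V_A$ is the bracket of exactly one affine germ, namely $x+\sum h_iv_i$.

We will define
$$f_A([\gamma])=[f\circ\gamma]. \tag{8}$$
The first two steps justify this definition.

### Step 1. The right side of (8) exists

*If $f$ is $C^m$, $\gamma\in E_m(V)$ and $x=\gamma(0)\in U$, then $f\circ\gamma\in E_m(W)$. For $\gamma=x+\sum h_iv_i$, the coefficients of this expansion depend continuously on $(x,v_1,\dots,v_n)$.*

For $m=0$, this is continuity of $f$. For $m\ge1$, write $\gamma=x+\sum h_ic_i$ with $c_i\in E_{m-1}(V)$, taking $c_i=v_i$ in the affine case. Telescoping with (1) gives
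$$f\circ\gamma=f(x)+\sum_{i=1}^n h_i\,f^{[1]}\Bigl(x+\sum_{j<i}h_jc_j,\ c_i,\ h_i\Bigr). \tag{9}$$
The argument of $f^{[1]}$ is a germ in $E_{m-1}(V\times V\times K)$ whose value at $0$ is $(x,c_i(0),0)\in U^{[1]}$. In the affine case it is again affine, with coefficients continuous in $(x,v_1,\dots,v_n)$. Both assertions now follow from the induction hypothesis for $f^{[1]}$ and from (6).

### Step 2. It depends only on $[\gamma]$

Let $f$ be $C^r$, and let $\gamma,\delta\in E_r(V)$ satisfy $[\gamma]=[\delta]\in U_A$. Then
$$\delta-\gamma=\sum_\alpha h^\alpha p_\alpha+o_r,\qquad p_\alpha\in V,\qquad\sum_\alpha e^\alpha p_\alpha=0.$$
Let $\ell_\alpha\in K[h]$ be the affine polynomial with $\ell_\alpha(e)=e^\alpha$. The affine polynomial $\sum\ell_\alpha p_\alpha$ vanishes at $e$, so it is zero. We may therefore replace $h^\alpha$ by $h^\alpha-\ell_\alpha$ in the first sum. This writes $\delta-\gamma$ as a finite sum of terms $\lambda c$ of two kinds:

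- **(i)** $\lambda\in K[h]$ with $\lambda(e)=0$, and $c$ constant;
- **(ii)** $\lambda=h^\alpha$ with $|\alpha|=r$, and $c$ continuous with $c(0)=0$.

In both cases $\lambda(0)=0$ and $\lambda c\in E_r(V)$. Adding the terms one at a time, we may assume $\delta=\gamma+\lambda c$. Then (1) gives
$$f\circ\delta-f\circ\gamma=\lambda\,f^{[1]}(\gamma,c,\lambda).$$

In case (i), Step 1 gives $f^{[1]}(\gamma,c,\lambda)=Q+o_{r-1}$. By (6), the right side has bracket $\lambda(e)Q(e)=0$.

In case (ii), the germ $f^{[1]}(\gamma,c,\lambda)$ vanishes at $0$ by (4), so the right side is $o_r$.

Thus $[f\circ\delta]=[f\circ\gamma]$, and (8) defines $f_A$. This map is continuous by Step 1, and constant germs show that it extends $f$. Part (a) follows at once from (7) and (8). For example,
$$g_A(f_A([\gamma]))=[g\circ f\circ\gamma]=(g\circ f)_A([\gamma]).$$

### Step 3. Differentiability over $A$

Suppose $f$ is $C^{r+1}$. Represent $(X,Y,\tau)\in(U^{[1]})_A$ by an affine germ $(\xi,\eta,\theta)$. Near $h=0$, equation (1) gives
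$$f(\xi+\theta\eta)-f(\xi)=\theta\,f^{[1]}(\xi,\eta,\theta).$$
Take brackets and use (7) and (8):
$$f_A(X+\tau Y)-f_A(X)=\tau\,(f^{[1]})_A(X,Y,\tau).$$
Part (b) follows by the same induction on $k$ as in Theorem 1(a).

### Step 4. Uniqueness

Let $F$ be $C^1$ over $A$ on $U_A$, and suppose it vanishes on $U$. Telescoping as in (9), with $e_i$ in place of $h_i$, writes each value of $F$ as $\sum e_iy_i$, where the $y_i$ are values of $F^{[1]}$.

Suppose $j\ge1$ and $N^j$ annihilates all values of $F$. By (1) and cancellation over $A$, it also annihilates all values of $F^{[1]}$. Hence $N^{j-1}$ annihilates all values of $F$. Descending from $j=r+1$ to $N^0=A$ gives $F=0$. This proves (c).

### Step 5. Manifolds

By (a) and (b), the maps $(\varphi_{ij})_A$ are $C^k$ diffeomorphisms over $A$ between open sets, and they satisfy the cocycle relations. They glue the sets $(U_i)_A$ into a manifold $M_A$. By (a), the extensions of the chart representatives of a map also glue, and the result is functorial. ∎

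## 4. Consequences

**Higher tangent bundles and jets.** Let $M$ be smooth and put
$$A=K[\varepsilon_1,\dots,\varepsilon_m]/(\varepsilon_1^2,\dots,\varepsilon_m^2).$$
A slope over an extension ring restricts to a slope over $K$, so the tangent map is the same over either ring. Iterating Theorem 1 therefore shows that $T^mM$ is smooth over $A$, as is $T^mf$ for smooth $f$.

Let $B\subset A$ be the subring fixed by permutations of the $\varepsilon_i$. It is a Weil algebra, with basis $1$ and the elementary symmetric polynomials. In a chart, the fixed set $J^mU\subset T^mU$ is $U_B$. Both $f_B$ and $T^mf|_{U_B}$ are maps $U_B\to W_A$ that extend $f$ and are $C^1$ over $B$. They agree by Theorem 2(c). Hence $J^mM=M_B$ and $J^mf=f_B$ are smooth over $B$. This recovers the scalar extension statements of [Be08, Theorems 7.2 and 8.2].

**The loss of $r$ derivatives is optimal.** Take $K=\mathbb R$, $A=\mathbb R[\delta]/(\delta^{r+1})$ and $f:\mathbb R\to\mathbb R$. Here the classes $C^k$ over $K$ are the classical ones [BGN04]. The coefficient of $\delta^r$ in $f_A(x+\delta)$ is $f^{(r)}(x)/r!$. Thus $f_A$ can be $C^k$ only if $f$ is $C^{r+k}$.

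Bertram and Souvay also prove that the transition maps of $M_A$ are polynomial on fibres. That additional statement is neither used nor reproved here.

## References

- **[Be08]** W. Bertram, *Differential Geometry, Lie Groups and Symmetric Spaces over General Base Fields and Rings*, Mem. Amer. Math. Soc. 192 (2008), no. 900. arXiv:math/0502168.
- **[Be13]** W. Bertram, *Simplicial differential calculus, divided differences, and construction of Weil functors*, Forum Math. 25 (2013). arXiv:1009.2354.
- **[BGN04]** W. Bertram, H. Glöckner and K.-H. Neeb, *Differential calculus over general base fields and rings*, Expo. Math. 22 (2004), 213–282.
- **[BH22]** W. Bertram and J. Haut, *A functorial approach to differential calculus*, Cah. Topol. Géom. Différ. Catég. 63 (2022). arXiv:2006.04452.
- **[BS14]** W. Bertram and A. Souvay, *A general construction of Weil functors*, Cah. Topol. Géom. Différ. Catég. 55 (2014). arXiv:1111.2463.
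- **[DK84]** E. J. Dubuc and A. Kock, *On 1-form classifiers*, Comm. Algebra 12 (1984), 1471–1531.
- **[We53]** A. Weil, *Théorie des points proches sur les variétés différentiables*, Colloque de Géométrie Différentielle, Strasbourg, 1953, 111–117.

Section and theorem numbers refer to the arXiv versions where these are listed.
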